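\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{de}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\complex{{\mathbb C}}
\def\real{{\mathbb R}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\Id{{\rm Id}}
\def\V{{\mathcal V}}
\def\R{{\mathcal R}}
\def\bv{{\mathbf v}}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Almost periodic forcing can prevent diffusion]{Stability of high
dimensional Hamiltonian systems: A small almost periodic forcing can prevent
diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonians
\[
H(z,t)=\sum_{j=1}^n \frac{\omega_j}{2}|z_j|^2+\frac12\langle A(t)z,z\rangle+g(z,t),
\qquad z\in\complex^n,
\]
where $g=O(|z|^3)$ is $1$-periodic in time and $n\ge2$ is arbitrary. For $A=0$
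the origin is expected to be unstable for a generic $g$, because of Arnold
diffusion.

We prove that, for any frequencies, there is an almost periodic Hermitian
matrix $A(t)$, with arbitrarily small integral over unit time intervals, for
which the origin is Lyapunov stable for \emph{every} smooth $g$. The forcing is
chosen before the nonlinearity, and no twist, sign or arithmetic condition is
imposed. For maps, the forcing is a uniformly small limit periodic sequence of
unitary kicks. We also obtain a twist theorem in any dimension: for an open set
of perturbations of an isotropic twist map, $|z|$ is almost conserved along all
kicked orbits and for all times.

The barriers to diffusion are spheres of codimension one. They are produced by
a KAM iteration in which each step averages over the unitary group. The
iteration places these barriers on resonances instead of avoiding them.
\end{abstract}

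\maketitle \tableofcontents

\section{Introduction}

This paper is concerned with the perpetual stability of the origin in the models
\begin{equation}\label{model}
H(z,t)=\sum_{j=1}^n \frac{\omega_j}{2}|z_j|^2+\frac12\langle A(t)z,z\rangle+g(z,t),
\qquad z\in\complex^n,
\end{equation}
where $A(t)$ is a small Hermitian matrix and the nonlinearity $g$ is periodic in
time. The linearized flow is unitary. The question is whether this linear
stability survives the nonlinear terms.

Consider first $A=0$. For $n=1$, KAM curves separate the plane, and Herman's
last geometric theorem gives stability for every smooth $g$ when the frequency
is Diophantine \cite{FK09}. For $n\ge2$, KAM tori do not separate, and Arnold
conjectured that instability is generic \cite{Arn64,Arn94}.

There is much evidence for this picture. Delshams, de la Llave and Seara
\cite{DLS16} showed, for rotators coupled to pendula, that orbits cross the
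simple resonances and go around the multiple ones, which have codimension at
least two. Diffusion for typical small perturbations of convex integrable
systems was obtained in \cite{BKZ16,KZ20,CX23}, and the recent preprint
\cite{Gul26} treats generic analytic systems. At elliptic points, instability is
dense in the smooth category \cite{Dou88}, and it occurs in the analytic one
\cite{Fay23,FPSS26}. Nor does quasi-periodic time dependence obstruct the
geometric mechanisms of diffusion \cite{DLS06}.

Few robust obstructions are known in high dimension. Essentially, they are
conserved quantities, such as a definite energy, and invariant tori of
codimension one. The latter appear for volume preserving maps with a single
action and for some non-exact symplectic forms \cite{CS90,Yoc92}.

We show that there is another obstruction, in the standard phase space and in
every dimension. \emph{There are arbitrarily small almost periodic forcings
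$A(t)$ for which the origin of \eqref{model} is stable for all smooth
nonlinearities at once} (Theorems~\ref{flows} and \ref{maps}). For these linear
parts the conclusion of Herman's theorem holds for any $n$, and the set of
unstable nonlinearities is empty rather than generic. The same construction
gives an analogue of Moser's twist theorem \cite{Mos62} with spheres in place of
circles (Theorem~\ref{twist}). To our knowledge, these are the first results of
either kind for $n\ge2$.

The mechanism is as follows. The forcing turns the phase space slowly through
the group $U(n)$, so that the nonlinearity is replaced by its average over the
group. A volume preserving map which fixes the origin and commutes with $U(n)$
preserves every sphere. Averaging is never exact, so we repeat it on infinitely
many time scales.

What survives the averaging is a rotation $z\mapsto e^{i\alpha(|z|)}z$. Its
angle is unknown, and it grows from one time scale to the next until it spoils
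the averaging. The main difficulty is to handle this rotation with a forcing
that does not depend on $g$. We show that either the angle stays negligible on a
whole ball, or it varies enough to meet a resonance on some thin shell. In the
second case the iteration continues on that shell.

Averaging an unknown Hamiltonian by unitary kicks is the \emph{dynamical
decoupling} of quantum control \cite{VKL99}, and nesting such sequences is due
to Khodjasteh and Lidar \cite{KL05}. See \cite{AHB17} for quadratic Hamiltonians
and \cite{YL26} for the use of designs. These works deal with linear evolutions.
The use of the intersection property comes from \cite{Mos62}, and the hierarchy
of periods is reminiscent of \cite{AK70}. The new part is the nonlinear
iteration, valid for infinite time, together with the treatment of the rotation.

\begin{remark}\label{limits}
The results have clear limits. The forcing is specially designed and involves
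infinitely many periods. For flows it is small in an integral sense, and it is
uniformly small only for maps. The quantity that is kept under control is $|z|$;
the individual actions $|z_j|^2$ are mixed by the forcing itself. We do
\emph{not} decide Arnold's conjecture for autonomous, periodic or quasi-periodic
systems. We do show that its analogue fails for some almost periodic linear
parts arbitrarily close to any given elliptic one.
\end{remark}

\section{Notation, assumptions and results}

\subsection{Notation}

We fix $n\ge2$ and identify $\real^{2n}$ with $\complex^n$. Hamilton's equations
are $\dot z=-2i\,\partial H/\partial\bar z$. We write $G=U(n)$ and
\[
\kappa=2000\,n^2,\qquad s=4000\,\kappa .
\]
No attempt has been made to optimize these numbers.

We denote by $\V$ the group of volume preserving $C^s$ diffeomorphisms of
$\complex^n$ that fix the origin. It contains $G$ and all the symplectic $C^s$
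diffeomorphisms that fix the origin. For $v\in G$ we put
$F^v=v^{-1}\circ F\circ v$.

A sequence is \emph{limit periodic} if it is a uniform limit of periodic
sequences. For matrix functions of $t\ge0$ we use Stepanov's norm
\[
\|A\|_{\rm St}=\sup_{t\ge0}\int_t^{t+1}\|A(\tau)\|\,d\tau .
\]
We call $A$ limit periodic if it is a limit of periodic functions in this norm.

\subsection{Assumptions on the nonlinearity}

For flows we only assume:
\begin{itemize}
\item {\bf H1} The function $g$ is defined for $z$ near $0$ and is $1$-periodic
in $t$. Its $z$-derivatives up to order $s+2$ are continuous, and
$g=O(|z|^3)$.
\end{itemize}
For maps we consider the kicked system
\begin{equation}\label{kicked}
z_{k+1}=A_k\,\vp(z_k),\qquad A_k\in G,\quad k\ge0,
\end{equation}
under one of the following assumptions.
\begin{itemize}
\item {\bf H2} $\vp\in\V$ and $D\vp(0)=D$, where $D\in G$ is given.
\item {\bf H3} $\vp\in\V$ is a perturbation of $\vp_0(z)=e^{i\alpha(|z|^2)}z$,
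where $\alpha$ is a real $C^s$ function that is not constant on any interval.
\end{itemize}

\subsection{Statement of the main results}

\begin{theorem}\label{flows}
For every $\omega\in\real^n$ and $\ep>0$ there is a $C^\infty$ limit periodic
Hermitian matrix $A(t)$, $t\ge0$, with $\|A\|_{\rm St}<\ep$, that has the
following property. For every $g$ satisfying {\bf H1}, the origin is a Lyapunov
stable equilibrium of \eqref{model}.
\end{theorem}

\begin{theorem}\label{maps}
For every $D\in G$ and $\ep>0$ there is a limit periodic sequence $A_k\in G$,
with $\sup_k\|A_k-\Id\|<\ep$, that has the following property. For every $\vp$
satisfying {\bf H2}, the origin is a Lyapunov stable fixed point of
\eqref{kicked}.
\end{theorem}

\begin{theorem}\label{twist}
The sequence of Theorem~\ref{maps} for $D=\Id$ can be chosen so that the
following also holds. Given $\vp_0$ as in {\bf H3}, $R>0$ and $0<\delta<1$,
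there is $\ep_0>0$ such that, if $\vp\in\V$ and
$\|\vp-\vp_0\|_{C^s(|z|\le R+1)}<\ep_0$, then every orbit of \eqref{kicked} with
$|z_0|\le R$ satisfies
\[
\big|\,|z_k|-|z_0|\,\big|\le\delta\qquad\text{for all }k\ge0 .
\]
\end{theorem}

In Theorem~\ref{twist} the kicks depend neither on $\vp_0$ nor on $\vp$. Their
size is fixed, while $\delta$ is arbitrarily small.

\section{Proof of Theorem~\ref{maps}}\label{sec:maps}

In this section $C$ denotes constants that depend only on $n$. The parameter
$\theta>0$ is always smaller than a threshold that depends only on $n$.

\subsection{First step: Construction of the kicks}

We use two known results about a compact connected oriented Riemannian manifold
of dimension $d$, with normalized volume. An \emph{$L$-design} is a finite
family of points over which the mean of each eigenfunction of the Laplacian with
eigenvalue at most $L^2$ equals its integral. There is a constant $C_0$ such
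that $L$-designs with $N$ points exist for every $N\ge C_0L^d$ \cite{GG21}. For
an even integer $\kappa>d$, the mean of a function $h$ over an $L$-design
differs from its integral by at most a constant times
$L^{-\kappa}\|h\|_{C^\kappa}$ \cite[Theorem 2.12]{BCC14}.

\begin{lemma}\label{design}
There is a tuple $\bv=\bv(\theta)=(v_0,\dots,v_{N-1})$ of elements of $G$, with
$v_0=\Id$ and $N\le\theta^{-1/1000}$, such that
\begin{align}
\Big|\frac1N\sum_i h(v_i)-\int_G h\Big|&\le C\theta\,\|h\|_{C^\kappa(G)}
&&\text{for all } h\in C^\kappa(G),\label{quad}\\
\|v_{i+1}-v_i\|&\le C\theta^{1/(2\kappa)}
&&\text{for all } i \bmod N.\label{chain}
\end{align}
\end{lemma}

\begin{proof}
Give $G$ a bi-invariant metric and take $L=\theta^{-1/\kappa}$. Since $d=n^2$,
there is an $L$-design with $N\le C\theta^{-1/2000}$ points, and it satisfies
\eqref{quad}.

If a ball of radius $\sigma$ contains no point of the design, then \eqref{quad},
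applied to a bump function, gives $\sigma^{d+\kappa}\le C\theta$. So the design
is $\sigma$-dense with $\sigma=C\theta^{1/(2\kappa)}$. Join two points when
their distance is at most $3\sigma$. The resulting graph is connected because
$G$ is connected.

The vertices of a finite connected graph can be ordered cyclically so that
consecutive ones are at most three edges apart. To do so, run through a spanning
tree by depth first search, listing the vertices of even depth at their first
visit and those of odd depth at their last visit. This gives \eqref{chain}. A
right translation achieves $v_0=\Id$ and preserves both estimates.
\end{proof}

For any tuple $\bv=(v_0,\dots,v_{N-1})$ in $G$ we write
\[
\Phi^{[\bv]}=\Phi^{v_{N-1}}\circ\dots\circ\Phi^{v_1}\circ\Phi^{v_0}.
\]

\begin{de}
Let $K=\lceil\theta^{-2}\rceil$. The map $\R_\theta\Phi$ is obtained from the
iterate $\Phi^K$ by applying the operation $\Psi\mapsto\Psi^{[\bv(\theta)]}$
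thirty-six times.
\end{de}

Thus $\R_\theta\Phi$ is a composition of $KN^{36}\le\theta^{-3}$ unitary
conjugates of $\Phi$. We fix a small $\theta_0$. Given $\Phi_0\in\V$, we put
\[
\theta_{j+1}=\theta_j^2,\qquad \Phi_{j+1}=\R_{\theta_j}\Phi_j .
\]
We call the passage from $\Phi_j$ to $\Phi_{j+1}$ the \emph{stage} $j$. The map
$\Phi_j$ is a composition of $T_j$ conjugates of $\Phi_0$, and
\begin{equation}\label{period}
T_j\le\prod_{i<j}\theta_i^{-3}\le\theta_j^{-3}.
\end{equation}

We now realize these compositions by kicks. List the tuples used by the
successive stages as $\bv^{(0)},\bv^{(1)},\dots$, counting the $K$-fold
iteration as the tuple $(\Id,\dots,\Id)$ of length $K$. Let $N_l$ be the length
of $\bv^{(l)}$, and let $P_l=N_0\cdots N_{l-1}$. Expand each $k\ge0$ as
$k=\sum_l k_lP_l$ with $0\le k_l<N_l$, and define
\[
U_k=v^{(0)}_{k_0}v^{(1)}_{k_1}v^{(2)}_{k_2}\cdots,\qquad
\hat A_k=U_{k+1}U_k^{-1}.
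\]
The change of variables $z_k=U_kw_k$ preserves norms. It transforms
$z_{k+1}=\hat A_k\Phi_0(z_k)$ into
\begin{equation}\label{toggling}
w_{k+1}=\Phi_0^{U_k}(w_k).
\end{equation}
By construction, the evolution of \eqref{toggling} from time $0$ to time $T_j$
is $\Phi_j$. From time $iT_j$ to time $(i+1)T_j$ it is a unitary conjugate of
$\Phi_j$.

Following the carries in the addition of $1$ to $k$, we obtain
\[
\hat A_k=\cdots \hat A^{(2)}_k\hat A^{(1)}_k\hat A^{(0)}_k,\qquad
\hat A^{(l)}_k=\begin{cases}
v^{(l)}_{k_l+1}\big(v^{(l)}_{k_l}\big)^{-1}&\text{if } P_l\mid k+1,\\
\Id&\text{otherwise,}\end{cases}
\]
where $k_l+1$ is taken modulo $N_l$. The factor $\hat A^{(l)}_k$ has period
$P_{l+1}$ in $k$. By \eqref{chain}, the factors that belong to stage $j$ are
within $C\theta_j^{1/(2\kappa)}$ of $\Id$. Hence $\hat A_k$ is limit periodic and
\begin{equation}\label{smallkicks}
\sup_k\|\hat A_k-\Id\|\le C\sum_j\theta_j^{1/(2\kappa)} .
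\end{equation}
This is as small as we wish if $\theta_0$ is small.

\subsection{Second step: Maps that almost commute with the unitary group}

For $0\le\mu\le1/4$, the symbol $X_\mu$ stands for either the \emph{ball}
$\{|z|\le2-\mu\}$ or the \emph{shell} $\{1+\mu\le|z|\le2-\mu\}$. We write
$\|\cdot\|_l$ for the $C^l$ norm on the domain under consideration. It is
defined with operator norms, so that it is invariant under unitary conjugation.

We use the following standard inequalities \cite{Hor76,Ham82}, whose constants
are uniform in $\mu$:
\begin{align}
\|f\|_l&\le C\|f\|_0^{1-l/s}\|f\|_s^{l/s}&&\text{for }0\le l\le s,\label{interp}\\
\|f\circ(\Id+h)\|_s&\le C\big(\|f\|_s+\|f\|_1\|h\|_s\big)&&\text{if }\|h\|_1\le C,\label{tame}\\
\|\Theta\circ F\|_s&\le C\|\Theta\|_s\big(1+\|F\|_s\big)&&\text{if }\|F\|_0\le C.\label{moser}
\end{align}
Inequality \eqref{interp} also holds on $G$.

A \emph{chart} consists of a domain $X=X_\mu$ and a map
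\[
\Lambda(r\zeta)=(c_0+c_1r)\zeta,\qquad |\zeta|=1,
\]
where $c_0\ge0$, $c_1>0$, and $c_0=0$ if $X$ is a ball. The \emph{region} of the
chart is $Y=\Lambda(X)$. The \emph{model} of $\Phi\in\V$ in the chart is the map
$F=\Lambda^{-1}\Phi\Lambda$, provided it is defined on $X$. Since $\Lambda$
commutes with $G$, passing to models commutes with the operations
$\Phi\mapsto\Phi^{[\bv]}$.

We attach to a model $F$ its \emph{defect} and its \emph{multiplier},
\[
\dfc F=\sup_{v\in G}\|F^v-F\|_0,\qquad m_F(r)=\frac{F_1(re_1)}{r}.
\]
Here $e_1=(1,0,\dots,0)$ and $F_1$ is the first complex coordinate of $F$. On a
ball, $m_F$ extends differentiably to $r=0$. On a shell, we let $\osc F$ be the
diameter of the image of $m_F$.

\begin{lemma}\label{radial}
If $F$ is a model and $\dfc F\le\eta$, then for all $z\in X$
\[
\big|\,|F(z)|-|z|\,\big|\le\eta,\qquad |F(z)-m_F(|z|)z|\le2\eta .
\]
On a shell, moreover, $\big|\,|m_F|-1\big|\le2\eta$.
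\end{lemma}

\begin{proof}
Let $S$ be a sphere centered at $0$ and let $B$ be the ball it bounds. Then
$\Phi(S)$ meets $S$. Otherwise, since $\Phi(S)$ is connected and $\Phi(0)=0$, one
of the sets $B$, $\Phi(B)$ would lie in the interior of the other, and this
contradicts the preservation of volume. So every sphere of $X$ contains a point
$z'$ with $|F(z')|=|z'|$. As $G$ is transitive on spheres, $|F|$ varies by at
most $\eta$ on each of them. This proves the first inequality.

Using $v={\rm diag}(1,-1,\dots,-1)$, we get
$|F(re_1)-m_F(r)re_1|\le\eta/2$. The other two inequalities follow from this
one, from the first one, and from transitivity.
\end{proof}

This lemma is the only place where the preservation of volume is used.

\subsection{Third step: One round of averaging}

\begin{lemma}\label{round}
Let $F=\Id+f$ be a model on $X_\mu$ with
\[
\|f\|_1\le\delta,\qquad\|f\|_s\le M,\qquad\dfc F\le\eta\le M .
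\]
Let $\bv$ be a tuple of length $N$, with $N\delta\le1$ and $\mu+N\eta\le1/4$.
Then all the partial compositions of $F^{[\bv]}$ send $X_{\mu+N\eta}$ into
$X_\mu$. On $X_{\mu+N\eta}$, the map $F^{[\bv]}=\Id+f'$ satisfies:
\begin{itemize}
\item[a)] $\|f'\|_1\le CN\delta$, $\ \|f'\|_s\le CNM$ and
$\ \dfc F^{[\bv]}\le CN\eta$.
\item[b)] On a shell, $\osc F^{[\bv]}\ge N\osc F-CN^2(\delta^2+\eta)$.
\item[c)] If $\bv=\bv(\theta)$, then
\[
\dfc F^{[\bv]}\le C\eta\,(M/\eta)^{\kappa/s}\,(N^2\delta+N\theta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{radial}, each factor changes $|z|$ by at most $\eta$. This gives
the claim on the domains.

Write the partial compositions as $\Id+h_i$, so that
\[
h_0=0,\qquad h_{i+1}=h_i+f^{v_i}\circ(\Id+h_i).
\]
Since $N\delta\le1$, we have $\|h_i\|_1\le CN\delta$. By \eqref{tame},
$\|h_{i+1}\|_s\le(1+C\delta)\|h_i\|_s+CM$. Therefore $\|f'\|_s\le CNM$.

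The same recursion gives
\[
f'=\sum_if^{v_i}+O(N^2\delta^2)=Nf+O(N\eta+N^2\delta^2).
\]
The multiplier $m_F$ has Lipschitz constant at most $C\delta$ on a shell, so
shrinking the domain lowers $\osc F$ by at most $C\delta N\eta$. This proves b).

To estimate the defect, fix $u\in G$ and $p\in X_{\mu+N\eta}$. The conjugate
$(F^{[\bv]})^u$ is the composition of the maps $F^{v_iu}$. Consider the two
orbits
\[
p_{i+1}=F^{v_i}(p_i),\qquad p'_{i+1}=F^{v_iu}(p'_i),\qquad p_0=p_0'=p .
\]
Put $\Delta_i=p_i-p_i'$ and $E_i=f^{v_i}-f^{v_iu}$. Then $\|E_i\|_0\le\eta$ and
\begin{equation}\label{difference}
\Delta_{i+1}=\Delta_i+\big[f^{v_i}(p_i)-f^{v_i}(p_i')\big]+E_i(p_i').
\end{equation}
Thus $|\Delta_{i+1}|\le(1+C\delta)|\Delta_i|+\eta$, and so
$|\Delta_i|\le CN\eta$. This completes a).

Now sum \eqref{difference} over $i$. We have $|p_i'-p|\le N\delta$, and
\eqref{interp} gives $\|E_i\|_1\le C\eta(M/\eta)^{1/s}$. Hence
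\[
\Big|\Delta_N-\sum_iE_i(p)\Big|\le CN^2\delta\,\eta\,(M/\eta)^{1/s}.
\]
Note that $E_i(p)=h(v_i)$, where $h(v)=f^v(p)-f^{vu}(p)$. This function has zero
integral over $G$, and it satisfies $|h|\le\eta$ and $\|h\|_{C^s(G)}\le CM$. By
\eqref{quad} and \eqref{interp},
\[
\Big|\sum_iE_i(p)\Big|\le CN\theta\,\eta\,(M/\eta)^{\kappa/s}.
\]
This proves c).
\end{proof}

\subsection{Fourth step: Selecting a resonance}

Lemma~\ref{round} applies only to maps close to the identity. We now show how to
return to that situation at the beginning of each stage.

\begin{de}\label{good}
A map $\Phi\in\V$ is \emph{$\theta$-good} in a chart $(\Lambda,X_\mu)$ if
$\mu\le1/4-\theta$ and its model satisfies
\[
\|F\|_s\le\theta^{-10},\qquad \dfc F\le\theta^{10},
\]
together with $DF(0)=\Id$ if $X_\mu$ is a ball, or $\osc F\ge\theta$ if $X_\mu$
is a shell.
\end{de}

\begin{lemma}\label{select}
Let $\Phi$ be $\theta$-good in a chart with region $Y$. Then there are a $K$-th
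root of unity $\xi$ and a chart with region contained in $Y$, in which the model
$\tilde F=\Id+f$ of $\xi^{-1}\Phi$ satisfies
\begin{equation}\label{prepared}
\|f\|_1\le\theta^{2.99},\qquad\|f\|_s\le C\theta^{-14},\qquad
\dfc\tilde F\le C\theta^6 .
\end{equation}
Moreover, one of the following holds.
\begin{itemize}
\item[i)] The original chart is a ball, the new chart is the same, and $\xi=1$.
\item[ii)] The new domain is the shell $X_0$, and $\osc\tilde F\ge\theta^{3.1}$.
\end{itemize}
In both cases the slope $c_1$ of the chart is multiplied by a factor in
$[\theta^4/4,1]$.
\end{lemma}

\begin{proof}
Write $m=m_F$. Since $\|F\|_0\le3$, inequality \eqref{interp} shows that $m$ has
Lipschitz constant at most $C\|F\|_2\le\theta^{-1}$. By \eqref{interp} again, the
first bound in \eqref{prepared} follows from the second one and from
$\|f\|_0\le C\theta^3$. So we prove this $C^0$ bound instead. There are three
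cases.

\smallskip
\emph{A ball on which $|m-1|\le\theta^3$.} We keep the chart and take $\xi=1$.
The bounds follow from Lemma~\ref{radial}.

\smallskip
\emph{A ball on which $|m-1|$ exceeds $\theta^3$ somewhere.} We have $m(0)=1$.
Let $r_*$ be the first radius at which $|m-1|=\theta^3$. The Lipschitz bound
gives $r_*\ge\theta^4$, and also $|m-1|\le\theta^3/2$ on $[0,\theta^4/2]$.

The interval $[\theta^4/2,r_*]$ is covered by at most $C|\log\theta|$ intervals
of the form $[\rho,2\rho]$, with $\theta^4/4\le\rho\le r_*/2$. On one of them the
image of $m$ has diameter at least $\theta^3/(C|\log\theta|)\ge\theta^{3.1}$.

We take $\xi=1$ and $\tilde F(z)=F(\rho z)/\rho$ on the shell $X_0$. Its
multiplier is $m(\rho r)$ and its defect is at most $4\theta^6$. Since $F(0)=0$
and $\rho\le1$, its $C^s$ norm is at most $C\theta^{-10}$. Lemma~\ref{radial}
gives $\|f\|_0\le C\theta^3$.

\smallskip
\emph{A shell.} The curve $m$ stays within $2\theta^{10}$ of the unit circle and
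has diameter at least $\theta$. Its argument therefore covers an interval of
length at least $\theta/2>2\pi/K$. So at some radius it is within $2\theta^{10}$
of a $K$-th root of unity $\xi$.

Starting from that radius, follow $m$ until it reaches the distance $\theta^3$
from $\xi$. We obtain an interval $[r_-,r_-+\lambda]$ on which
$|m-\xi|\le\theta^3$, and on which the image of $m$ has diameter at least
$\theta^3/2$. The Lipschitz bound gives $\theta^4/2\le\lambda\le1$.

Compose the chart with
\[
\hat\Lambda(r\zeta)=\big(r_-+\lambda(r-1)\big)\zeta ,
\]
and let $\hat F=\hat\Lambda^{-1}F\hat\Lambda$ on the shell $X_0$. This map is
well defined by Lemma~\ref{radial}, because $\theta^{10}\ll\lambda$.

The map $\hat\Lambda$ has bounded $C^s$ norm on $X_0$. The formula for its
inverse defines a map of $C^s$ norm at most $C/\lambda$ on
$\{1/2\le|z|\le3\}$. Using \eqref{moser}, we get
\[
\|\hat F\|_s\le C\theta^{-14},\qquad \dfc\hat F\le C\theta^6 .
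\]
Lemma~\ref{radial} gives
\[
\hat F(z)=m\big(r_-+\lambda(|z|-1)\big)z+O(\theta^6).
\]
Hence $\tilde F=\xi^{-1}\hat F$ satisfies $\|f\|_0\le C\theta^3$ and
$\osc\tilde F\ge\theta^3/3$.
\end{proof}

\subsection{Fifth step: The inductive step}

\begin{prop}\label{step}
Let $\Phi$ be $\theta$-good in a chart with region $Y$. Then $\R_\theta\Phi$ is
$\theta^2$-good in a chart with region $Y'\subset Y$. More precisely, its model
$F'$ satisfies
\begin{equation}\label{slack}
\|F'\|_s\le\theta^{-18},\qquad\dfc F'\le\theta^{21},
\end{equation}
and $\osc F'\ge\theta^{3/2}$ if $Y'$ is a shell.

The slope of the chart is multiplied by a factor in $[\theta^4/4,1]$. If $Y'$ is
a ball, then $Y$ is a ball and $\Lambda$ is unchanged. Finally, write
$\R_\theta\Phi$ as a composition of $KN^{36}$ conjugates of $\Phi$. Then all the
partial compositions send $Y'$ into $Y$.
\end{prop}

\begin{proof}
We work in the chart of Lemma~\ref{select}. Since $\xi^K=1$, the model of
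$\Phi^K$ is
\[
F_{(0)}=(\xi\tilde F)^K=\tilde F^{[(1,\xi,\dots,\xi^{K-1})]} .
\]
Parts a) and b) of Lemma~\ref{round}, applied with \eqref{prepared}, give
\[
\|F_{(0)}-\Id\|_1\le C\theta^{0.99},\qquad
\|F_{(0)}-\Id\|_s\le C\theta^{-16},\qquad \dfc F_{(0)}\le C\theta^4 .
\]
On a shell they also give $\osc F_{(0)}\ge\theta^{1.1}-\theta^{1.8}$.

Let $F_{(l+1)}=F_{(l)}^{[\bv(\theta)]}$. We claim that, for $0\le l\le36$,
\[
\|F_{(l)}-\Id\|_1\le\theta^{0.95},\qquad
\|F_{(l)}-\Id\|_s\le\theta^{-17},\qquad \dfc F_{(l)}\le\theta^{3+l/2}.
\]
The first two bounds follow from a), since
$(CN)^{36}\le C\theta^{-0.036}$. For the third one we argue by induction, using
c) with $\delta=\theta^{0.95}$, $M=\theta^{-17}$ and $\eta=\theta^{3+l/2}$. Here
\[
(M/\eta)^{\kappa/s}\le\theta^{-38/4000}\le\theta^{-0.01},\qquad
N^2\delta+N\theta\le2\theta^{0.94}.
\]
So the new defect is at most $C\eta\,\theta^{0.93}\le\eta\,\theta^{1/2}$.

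By b), each round lowers $\osc$ by at most $\theta^{1.8}$. Thus, on a shell,
\[
\osc F_{(36)}\ge\theta^{1.1}-37\,\theta^{1.8}\ge2\theta^{3/2}.
\]

In these thirty-seven applications of Lemma~\ref{round}, the parameter $\mu$
increases by at most $CK\theta^6+36N\theta^3\le\theta^2$. We increase it by
exactly $\theta^2$, which changes $\osc$ by less than $\theta^2$, and we take
$F'=F_{(36)}$. The condition $\mu\le1/4-\theta^2$ is then satisfied. On a ball,
$DF'(0)=\Id$ because $\xi=1$ and all the factors are tangent to the identity.

The assertion about partial compositions follows from the corresponding one in
Lemma~\ref{round}, applied to each of the thirty-seven operations. Here we use
that the domains are $G$-invariant.
\end{proof}

\subsection{Construction of the barriers. End of the proof}

\begin{prop}\label{barrier}
Assume that, for some $j$, the map $\Phi_j$ is $\theta_j$-good in a chart with
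region $Y$. Then $Y$ contains a sphere $S$, centered at $0$ and of positive
radius, such that every orbit of \eqref{toggling} with $w_0\in S$ satisfies
$w_{iT_j}\in Y$ for all $i\ge0$.
\end{prop}

\begin{proof}
Proposition~\ref{step} gives regions $Y=Y_j\supset Y_{j+1}\supset\cdots$ such
that $\Phi_J$ is $\theta_J$-good on $Y_J$ for each $J\ge j$. If all of them are
balls, they all contain $\Lambda(X_{1/4})$. Otherwise they are compact shells
from some index on. In both cases their intersection contains a sphere $S$ of
positive radius.

Write $\Phi_J$ as a composition of conjugates of $\Phi_j$. We claim that all the
partial compositions send $Y_J$ into $Y_j$. Since the regions are $G$-invariant,
the claim for $\Phi_J$ implies the same claim for its unitary conjugates. It
then passes from $J$ to $J+1$ by the last assertion of
Proposition~\ref{step}. As $T_J\to\infty$, the result follows.
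\end{proof}

We will combine this proposition with an elementary fact. Let $\Psi$ be a
homeomorphism of $\complex^n$ that fixes $0$, and suppose that
$a\le|\Psi(z)|\le b$ on the sphere $|z|=r$. Then
\begin{equation}\label{separation}
|z|\le r\ \Rightarrow\ |\Psi(z)|\le b,\qquad\qquad
|z|\ge r\ \Rightarrow\ |\Psi(z)|\ge a .
\end{equation}
Indeed, the image of the ball $|z|\le r$ is a compact set that contains $0$, and
its boundary is the image of the sphere.

\begin{proof}[Proof of Theorem~\ref{maps}]
Choose $D_0\in G$ of finite order $q$, with $\|D_0D^{-1}-\Id\|<\ep/2$. If
$D=\Id$, take $D_0=\Id$ and $q=1$. Choose $\theta_0$ so that the right side of
\eqref{smallkicks} is less than $\ep/2$. Define
\[
A_k=\begin{cases}\hat A_i\,D_0D^{-1}&\text{if }k=qi+q-1,\\
D_0D^{-1}&\text{otherwise.}\end{cases}
\]
This sequence is limit periodic, is $\ep$-close to $\Id$, and does not depend on
$\vp$.

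Given $\vp$ satisfying {\bf H2}, the map $\Phi_0=(D_0D^{-1}\vp)^q\in\V$ is
tangent to the identity, and $z_{q(i+1)}=\hat A_i\Phi_0(z_{qi})$. As $\rho\to0$,
the maps $\Phi_0(\rho z)/\rho$ converge to the identity in $C^s$ on the ball
$X_0$. So, for all small $\rho$, the map $\Phi_0$ is $\theta_0$-good in the
chart $\Lambda z=\rho z$, whose region is $\{|z|\le2\rho\}$.

By Proposition~\ref{barrier} and \eqref{separation}, there is $r>0$ such that
$|z_0|\le r$ implies $|z_{qi}|\le2\rho$ for all $i\ge0$. The intermediate times
are controlled by the continuity of $\vp$ at $0$. Since $\rho$ is arbitrarily
small, the origin is stable.
\end{proof}

\section{Proof of Theorems~\ref{twist} and \ref{flows}}

\subsection{The twist theorem}

Here $A_k=\hat A_k$ and $\Phi_0=\vp$. Cover $[\delta/4,R+\delta/2]$ by finitely
many consecutive closed intervals $I$ of length $\delta/4$.

Since $\vp_0$ commutes with $G$, its associated map $\Phi_j$ is
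$\vp_0^{T_j}(z)=e^{iT_j\alpha(|z|^2)}z$. Take $j$ so large that each $I$
contains an interval $[r_-,r_-+\lambda]$ on which $T_j\alpha(r^2)$ has
oscillation exactly $1$. Use the shell $X_0$ and the chart
$\Lambda(r\zeta)=(r_-+\lambda(r-1))\zeta$.

The model of $\vp_0^{T_j}$ in this chart is $e^{ib(|z|)}z$. The function $b$ has
oscillation $1$, and its derivatives of orders $1$ to $s$ are bounded by
$C'T_j$, where $C'$ depends only on $n$, $\alpha$ and $R$. So the model has zero
defect and $\osc=2\sin(1/2)$. By \eqref{moser} and \eqref{period}, its $C^s$
norm is at most a constant times $\theta_j^{-3}$.

For large $j$, the three inequalities of Definition~\ref{good} are therefore
strict. We fix such a $j$. If $\ep_0$ is small, the map $\Phi_j$ associated with
$\vp$ is $\theta_j$-good in each of these finitely many charts. Reducing $\ep_0$,
we may also assume that $T_j$ consecutive steps of \eqref{toggling}, starting in
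$\{|w|\le R+3\delta/4\}$, never change $|w|$ by more than $\delta/4$.

By Proposition~\ref{barrier}, each $I$ contains a radius $r_I$ such that
$|z_0|=r_I$ implies $\big|\,|z_k|-r_I\big|\le\delta/2$ for all $k\ge0$.

Now let $|z_0|\le R$. Some $r_I$ lies in $[\,|z_0|,|z_0|+\delta/2\,]$, and then
\eqref{separation} gives $|z_k|\le|z_0|+\delta$. If $|z_0|\ge\delta$, some $r_I$
lies in $[\,|z_0|-\delta/2,|z_0|\,]$, and then \eqref{separation} gives
$|z_k|\ge|z_0|-\delta$. If $|z_0|<\delta$, this last bound is trivial. \qed

\subsection{From kicks to a smooth forcing}

Let $\Omega={\rm diag}(\omega_j)$. Choose a diagonal matrix $\Omega_0$ with
entries in $2\pi{\mathbb Q}$ and $\|\Omega_0-\Omega\|<\ep/2$, and an integer
$q\ge1$ with $e^{-iq\Omega_0}=\Id$. We will construct
\[
A(t)=\Omega_0-\Omega+\sum_{j\ge0}B_j(t),
\]
where $B_j$ has period $qT_{j+1}$ and replaces the kicks of stage $j$ by short
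pulses.

\smallskip
\emph{A uniform class of nonlinearities.} Given $g$, consider
$\chi(z)\rho^{-2}g(\rho z,t)$, where $\chi$ is a cut-off function that equals $1$
on $|z|\le4$ and vanishes on $|z|\ge5$. The $C^{s+2}$ norm of this function in
$z$ is $O(\rho)$.

Fix a small $c>0$. Let $\mathcal G$ be the class of functions that satisfy
{\bf H1}, are supported in $|z|\le5$, and have $C^{s+2}$ norm in $z$ at most
$c$. It suffices to find $A$ such that, for each $g\in\mathcal G$, all the
solutions starting in some neighborhood of $0$ stay in $|z|\le4$.

\smallskip
\emph{The inductive hypothesis.} Let $H_j$ be the Hamiltonian with forcing
$\Omega_0-\Omega+\sum_{i<j}B_i$. It has period $qT_j$. Let $V_j(t)\in G$ be its
linearized flow, and let $\Psi_j\in\V$ be its period map. We require that
$V_j(qT_j)=\Id$ and that, for every $g\in\mathcal G$:
\begin{itemize}
\item[1)] $\Psi_j$ is $\theta_j$-good in a chart with region
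$Y_j\subset Y_{j-1}$ and with slope at least $\prod_{i<j}(\theta_i^4/4)$.
\item[2)] The solutions of $H_j$ that start in $Y_j$ satisfy
$|z(t)|\le4-2^{-j}$ for $0\le t\le qT_j$.
\end{itemize}
The charts may depend on $g$. For $j=0$ and small $c$, these conditions hold
with $Y_0=\{|z|\le2\}$.

\smallskip
\emph{The inductive step.} First add to $H_j$ the kicks of stage $j$. They act
at the multiples $t_*$ of $qT_j$. Each of them has the form $e^{-iB}$, where $B$
is Hermitian and $\|B\|\le C\theta_j^{1/(2\kappa)}$.

The period map of this kicked system is $\R_{\theta_j}\Psi_j$, and its linear
part is the identity. Proposition~\ref{step} provides a chart for it, with
region $Y_{j+1}\subset Y_j$. A solution that starts in $Y_{j+1}$ is in $Y_j$ at
all the times $t_*\le qT_{j+1}$. By 2), it stays in $|z|\le4-2^{-j}$ up to time
$qT_{j+1}$.

Next let $\beta$ be a smooth probability density supported in $(-1,0)$. Replace
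the kick $e^{-iB}$ at time $t_*$ by the pulse
\[
\tau^{-1}\beta\big((t-t_*)/\tau\big)\,V_j(t)BV_j(t)^{-1},\qquad 0<\tau<1,
\]
and let $B_j$ be the sum of these pulses. Since $V_j(t_*)=\Id$, the linearized
flows of the kicked and the pulsed systems agree outside the windows
$(t_*-\tau,t_*)$, if the former is taken continuous from the right. In
particular $V_{j+1}(qT_{j+1})=\Id$, so $D\Psi_{j+1}(0)=\Id$.

In the frame of its own linearized flow $V$, each of the two systems reads
\[
\dot w=V(t)^{-1}X_g(V(t)w,t),
\]
where $X_g$ is the Hamiltonian vector field of $g$. The two right sides are
bounded in $C^{s+1}$, and they differ only during the windows. By Gronwall's
inequality, the two flows differ by $O(\tau)$ in $C^s$ for
$0\le t\le qT_{j+1}$, uniformly in $g\in\mathcal G$.

The slopes of the charts are bounded below independently of $g$. Hence the two
models also differ by $O(\tau)$ in $C^s$, uniformly in $g$. The estimates of
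Proposition~\ref{step} are stronger than what Definition~\ref{good} requires for
$\theta_{j+1}$. So a single small value of $\tau$ gives 1) and 2) at level $j+1$
for all $g\in\mathcal G$.

\smallskip
\emph{Conclusion.} We have $\|B_j\|_{\rm St}\le C\theta_j^{1/(2\kappa)}$.
Therefore $A$ is limit periodic, and $\|A\|_{\rm St}<\ep$ if $\theta_0$ is small.
The terms $B_i$ with $i\ge j$ vanish on $[0,qT_j-1]$. So $A$ is smooth, and $H$
coincides with $H_j$ on this interval.

As in Proposition~\ref{barrier}, the set $\bigcap_jY_j$ contains a sphere of
positive radius. By 2), the solutions that start on this sphere stay in
$|z|\le4$ for all $t\ge0$. By \eqref{separation}, so do the solutions that start
inside it. \qed

\section{An example}

Take $n=2$, $\omega=(1,-2)$ and the resonant Hamiltonian of Cherry's type
\begin{equation}\label{cherry}
H=\frac12|z_1|^2-|z_2|^2+{\rm Re}\,(z_1^2z_2).
\end{equation}
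For every $y_0>0$ it has the solution
\[
z_1=\sqrt2\,y(t)e^{-it},\qquad z_2=-i\,y(t)e^{2it},\qquad
y(t)=\frac{y_0}{1-2y_0t}.
\]
So there are orbits that start arbitrarily close to the origin and escape in
finite time.

\begin{prop}
There is a smooth limit periodic forcing, arbitrarily small in Stepanov's norm,
that makes the origin of \eqref{cherry} Lyapunov stable. The origin remains
stable, with the same forcing, after adding any smooth $1$-periodic terms of
order at least three.
\end{prop}

This is Theorem~\ref{flows} for $\omega=(1,-2)$. A constant shift of the
frequencies would remove the particular resonance in \eqref{cherry}. But once
the shifted frequencies are non-resonant, Douady's theorem \cite{Dou88} provides
other smooth periodic nonlinearities for which the origin is unstable. The
forcing constructed here rules out all of them at once.

For an application of Theorem~\ref{twist}, consider $|z|^4/4+\nu P(z,t)$, where
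$P=O(|z|^2)$ is smooth, $1$-periodic in $t$ and compactly supported in $z$. For
$\nu=0$ the time one map is $e^{-i|z|^2}z$, which satisfies {\bf H3}. Apply the
kicks $\hat A_k$ at integer times. Then the largest variation of $|z|$, taken
over all times and over all orbits starting in a given ball, tends to zero with
$\nu$, whatever $P$ and the dimension are.

\end{document}
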